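\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\title{Optimal Rates and Asymptotic Expansions in the\\ Poisson Approximation for the Scan Statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal order of the relative error in the Poisson approximation for the maximum of moving sums of independent, identically distributed variables from an exponential family. The bound removes the logarithmic factors from a theorem of Fang and Siegmund, needs less smoothness, and is uniform from moderate to large deviations. We also give an asymptotic expansion to all orders, valid for every sample size. Both results come from an exact formula for the scan statistic on two window lengths, which holds for every distribution.
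\end{abstract}

\noindent{\small\emph{AMS subject classifications.} Primary 60F05, 62E20; secondary 60F10, 60G50.\\
\emph{Keywords.} Scan statistics, Poisson approximation, relative error, rate of convergence, Spitzer's identity, saddle point method.}

\section{Introduction}

Suppose that we observe $X_1,\dots,X_n$ and want to know whether they are independent and identically distributed, or whether some block of $t$ consecutive observations has a larger mean. The usual test rejects for large values of the scan statistic
\[
M_{n;t}=\max_{1\le i\le N}T_i,\qquad T_i=X_i+\dots+X_{i+t-1},\quad N=n-t+1,
\]
also known as the Erd\H os--R\'enyi maximum. The book of \citet{GNW} describes its uses.

Asymptotic formulas for the null probability $\P(M_{n;t}\ge at)$, with $a>\E X_1$ fixed, were obtained by \citet{KT}, \citet{Pi}, \citet{No} and \citet{Ko}, among others. For Bernoulli variables, \citet{AGW} and \citet{No} gave rates of convergence. The best rate we know of for a general exponential family is in Theorem 2.1 of \citet{FS}. For fixed $a$, an explicit $\lambda$, and variables that are either lattice or suitably smooth, they proved by Stein's method that
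\begin{equation}\label{FS}
\big|\P(M_{n;t}\ge at)-(1-e^{-\lambda})\big|\le C(\lambda\wedge1)\Big(\frac{(\log t)^2}{t}+\frac{\log t\wedge\log(n-t)}{n-t}\Big).
\end{equation}
In another direction, \citet{Ja}, \citet{GN} and \citet{Ha} bounded the distribution of $M_{n;t}$ very accurately in terms of its distribution for $n\le 2t$ or $n\le3t$. These inputs must themselves be evaluated, which is done by special arguments or numerically. For normal variables, \citet{NZ} developed corrected diffusion approximations.

We show that, with the same $\lambda$, the last factor in \eqref{FS} can be replaced by
\[
\frac1{t\delta}+\frac1{N\delta^2}+\frac{t\lambda}{N},\qquad \delta=a-\E X_1,
\]
with a constant that stays bounded as $\delta$ decreases to $t^{-1/2}$. None of the three terms can be improved. For fixed $a$ the rate is $1/t+1/N$. A modification of $\lambda$ removes the term $1/N$, and further corrections give any power of $1/t$. We do not use Stein's method. Instead we compute the distribution of $M_{n;t}$ exactly for $n\le 2t$, and pass to larger $n$ by the bounds of Janson and of Glaz and Naus. This also gives a Poisson approximation with a numerical error bound for an arbitrary distribution.

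The results are stated in Section 2. Section 3 presents the factorization on which they rest and then gives the proofs. Section 4 describes what is left open.

\section{Main results}

Throughout, $X_i,X_i'$, $i\ge1$, are independent with common distribution $F$. Their partial sums are $S_k$ and $S_k'$, and $n\ge t\ge1$.

\subsection{Observations from an exponential family}

Assume that $F$ is non-degenerate with mean $\mu_0$ and variance $\sigma_0^2$, and that $\phi(z)=\E e^{zX_1}$ is finite for $\Re z$ in an open interval $\Theta$ containing $0$. Let $\Psi=\log\phi$ and $dF_\theta(x)=e^{\theta x-\Psi(\theta)}dF(x)$. Fix $\bar a>\mu_0$ in $\Psi'(\Theta)$. For $\mu_0<a\le\bar a$, define $\theta=\theta_a$ by $\Psi'(\theta)=a$, and put
\[
\delta=a-\mu_0,\qquad \sigma_a^2=\Psi''(\theta),\qquad I=a\theta-\Psi(\theta),\qquad \ell=\frac{e^{-tI}}{\sigma_a(2\pi t)^{1/2}}.
\]
We treat two cases, each with its own function $B$.
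\begin{description}
\item[Case 1:] $\limsup_{|y|\to\infty}|\E e^{\ii yX_1}|<1$ (Cram\'er's condition). Here $B(z)=1/z$.
\item[Case 2:] $X_1$ is integer-valued with span $1$. Here $B(z)=e^{-z(\lceil at\rceil-at)}/(1-e^{-z})$.
\end{description}
Define
\[
\rho_k(z)=\phi(z)^{-k}\,\E e^{z\min(S_k,S_k')},\qquad H(z)=\exp\Big\{-\sum_{k\ge1}\frac{\rho_k(z)}k\Big\}.
\]
Let $D_k$ be the random walk whose steps are differences $X^a-X$ of independent variables $X^a\sim F_\theta$ and $X\sim F$. A change of measure gives $\rho_k(\theta)=\E e^{-\theta D_k^+}$. Hence
\[
\lambda=N\ell\,H(\theta)B(\theta)
\]
is the parameter used by \citet{FS}. Finally, let $\Lambda=-\log\P(M_{n;t}<at)$.

\begin{theorem}\label{t1}
In Cases 1 and 2 there is a constant $C$, depending only on $F$ and $\bar a$, such that for all $n\ge t\ge 1$ and all $a\le\bar a$ with $\delta\ge t^{-1/2}$,
\begin{equation}\label{main1}
\Big|\frac\Lambda\lambda-1\Big|\le C\Big(\frac1{t\delta}+\frac1{N\delta^2}+\frac{t\lambda}N\Big)
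\end{equation}
and
\begin{equation}\label{main2}
\big|\P(M_{n;t}\ge at)-(1-e^{-\lambda})\big|\le C(\lambda\wedge1)\Big(\frac1{t\delta}+\frac1{N\delta^2}+\frac{t\lambda}N\Big).
\end{equation}
\end{theorem}

\begin{remark}
The third term is of order $\delta t^{1/2}e^{-tI}$. For fixed $a$ we therefore have
\[
\big|\P(M_{n;t}\ge at)-(1-e^{-\lambda})\big|\le C(\lambda\wedge1)\Big(\frac1t+\frac1{n-t+1}\Big)
\]
for all $n\ge t$, since the finitely many $t<\delta^{-2}$ are covered by the union bound. In the non-lattice case \citet{FS} assume that a power of the characteristic function of $F_\theta$ is integrable. This makes a convolution power of $F$ absolutely continuous, so it implies Case 1.
\end{remark}

\begin{remark}
When a test is carried out at a fixed level, $\lambda$ is bounded. Then $\log(N/t)\le Ct\delta^2$, and for $N\ge2t$ the relative error in \eqref{main2} is at most $C\{(t\log(N/t))^{-1/2}+t/N\}$. Thus the theorem covers windows much longer than $\log n$.
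\end{remark}

The term $1/(N\delta^2)$ is an edge effect. Its form reflects the fact that a clump of exceedances has length of order $\delta^{-2}$ \citep[cf.][]{CS}. To correct for it, define $K_N$ by
\begin{equation}\label{KN}
\sum_{N\ge1}K_N(z)s^{N-1}=(1-s)^{-2}\exp\Big\{-\sum_{k\ge1}\frac{\rho_k(z)s^k}k\Big\},
\end{equation}
and put $\tilde\lambda=\ell K_N(\theta)B(\theta)$. We shall see that $K_N(\theta)=\E\max_{0\le k<N}e^{-\theta D_k}$.

Higher corrections involve the usual operators of the saddle point method. Let $\psi(w)=\sum_{r\ge3}\Psi^{(r)}(\theta)w^{r-2}/r!$ and $\xi\sim N(0,\sigma_a^{-2})$. For $G$ analytic at $\theta$, let $\Gamma_jG$ be the expectation of the coefficient of $\eta^{2j}$ in $G(\theta+\ii\eta\xi)\exp\{-\xi^2\psi(\ii\eta\xi)\}$. Thus $\Gamma_0G=G(\theta)$ and, with all functions evaluated at $\theta$,
\[
\Gamma_1G=-\frac{G''}{2\sigma_a^2}+\frac{\Psi'''G'}{2\sigma_a^4}+\Big(\frac{\Psi^{(4)}}{8\sigma_a^4}-\frac{5(\Psi''')^2}{24\sigma_a^6}\Big)G.
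\]

\begin{theorem}\label{t2}
Under the assumptions of Theorem \ref{t1}, for every integer $k\ge1$,
\begin{equation}\label{expan}
\Big|\Lambda-\ell\sum_{j=0}^{k-1}t^{-j}\Gamma_j(K_NB)\Big|\le \frac{C_k\tilde\lambda}{(t\delta^2)^{k}},
\end{equation}
where $C_k$ depends only on $F$, $\bar a$ and $k$. In particular, for all $n\ge t$,
\begin{equation}\label{alln}
\big|\P(M_{n;t}\ge at)-(1-e^{-\tilde\lambda})\big|\le \frac{C(\tilde\lambda\wedge1)}{t\delta^2}.
\end{equation}
\end{theorem}

The next result shows that Theorem \ref{t1} is sharp. Its constants depend only on $F$ and $\bar a$.

\begin{proposition}\label{p1}
Assume Case 1 or Case 2.

\emph{(i)} For fixed $a$, as $t,N\to\infty$,
\[
\frac\Lambda\lambda-1=\frac{\beta_1}t+\frac{\beta_2}N+o\Big(\frac1t+\frac1N\Big),\qquad
\beta_1=\frac{\Gamma_1(HB)}{H(\theta)B(\theta)},\quad \beta_2=\sum_{k\ge1}\rho_k(\theta)\ge\frac c{\delta^2}.
\]
If $F=N(0,1)$, then $\delta\beta_1$ has a positive limit as $a\downarrow0$.

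\emph{(ii)} If $N\ge4t$ and $t\delta^2$ exceeds a constant, then
\[
\frac\Lambda\lambda-1\ge c\,\frac{t\lambda}N-C\Big(\frac1{t\delta}+\frac1{N\delta^2}\Big).
\]
\end{proposition}

When $\lambda$ and $\Lambda$ are bounded, the left side of \eqref{main2} has the order of $|\Lambda-\lambda|$. So each of the three terms is attained in \eqref{main2} as well. For the first, take normal variables, a small fixed $a$ and $N=t^2$. For the second, fix $a$ and take $N=o(t)$. For the third, let $t\delta^2$ be a large constant and choose $N$ so that $\lambda$ is near $1$.

\begin{remark}\label{r3}
No rate holds for all non-lattice distributions. Let $F$ be uniform on $\{0,1,\beta\}$ with $\beta$ irrational, and use the $\lambda$ of Case 1. If $|\beta-j/q|\le1/(4qt)$ for integers $j$ and $q$, then $M_{n;t}$ lies within $1/(4q)$ of $q^{-1}\mathbb Z$. As a function of $b=at$, $\Lambda$ is then constant on intervals of length $1/(2q)$, whereas $d\log\lambda/db=-\theta+O(1/t)$. So $|\Lambda/\lambda-1|\ge c/q$ for some $a$ in any given interval. By the choice of $\beta$, the corresponding $t$ can grow as fast as we like along a sequence of values of $q$.
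\end{remark}

\subsection{Observations with an arbitrary distribution}

With a different parameter, no assumption on $F$ is needed. We write convolution of measures as multiplication, and $1$ for the unit mass at $0$. Let $L_k$ be the law of $\min(S_k,S_k')$, so that $L_k[x,\infty)=\P(S_k\ge x)^2$. Define signed measures $h_k$ by
\begin{equation}\label{hk}
\sum_{k\ge0}h_ks^k=\exp\Big\{-\sum_{k\ge1}\frac{L_ks^k}k\Big\},\quad\text{that is,}\quad h_0=1,\quad kh_k=-\sum_{j=1}^kL_jh_{k-j}.
\end{equation}
For a threshold $b$, put $w_k=(F^{t-k}h_k)[b,\infty)$ for $0\le k\le t$, and
\[
\lambda^*=\sum_{k=0}^{t-1}(N-k)^+w_k,\qquad p=\sum_{k=0}^{t-1}(t-k)w_k.
\]

\begin{theorem}\label{t3}
Let $F$ be any distribution and $b$ any real number.

\emph{(a)} If $t\le n\le 2t$, then $\P(M_{n;t}\ge b)=\sum_{k=0}^{n-t}(N-k)w_k$. In particular, $p=\P(M_{2t-1;t}\ge b)$.

\emph{(b)} For all $n\ge t$,
\begin{equation}\label{univ}
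0\le\P(M_{n;t}\ge b)-(1-e^{-\lambda^*})\le 2p\,\P(M_{n;t}\ge b).
\end{equation}
\end{theorem}

\begin{remark}
Given (a), part (b) is essentially the pair of bounds of \citet{Ja} and \citet{GN}, and we include its short proof for completeness. Part (a), which we have not found in the literature, expresses the inputs of those bounds through $O(t^2)$ convolutions. The first term $Nw_0=N\P(S_t\ge b)$ of $\lambda^*$ is the parameter of \citet{DK}, and the other terms correct it for clumping. For $b=at$ with fixed $a$ in an exponential family, the relative error $2p$ is exponentially small in $t$, whatever the value of $n$.
\end{remark}

\section{Proofs}

Our main tool is the factorization of \citet{Sp} and \citet{Ba}, applied to the pair $(S_k,S_k')$. Factorization identities were used earlier by \citet{Ko} and \citet{FS} to identify the limiting constant. Here we use them before passing to the limit.

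To break ties, let $V_k$ be an independent random walk with standard normal steps, and order $\mathbb R^2$ lexicographically. Put
\[
Z_k=(S_k-S_k',V_k),\qquad\tau=\inf\{k\ge1:Z_k<0\},\qquad f_k=\P(\tau=k),
\]
\[
U_k=\P(\tau>k,\,S_k\in\cdot\,),\qquad \alpha_0=1,\qquad\alpha_k=-\P(\tau=k,\,S_k\in\cdot\,)\quad(k\ge1).
\]
For a signed measure $\eta$ we write $\hat\eta(z)=\int e^{zv}\eta(dv)$ and $\|\eta\|_x=\int e^{xv}|\eta|(dv)$.

\begin{lemma}\label{l1}
For every $F$,
\begin{equation}\label{fact}
U_k=\sum_{i=0}^kF^{k-i}\alpha_i,\qquad h_k=\sum_{i+j=k}\alpha_i\alpha_j.
\end{equation}
The numbers $f_k$ do not depend on $F$, and $f_k\le k^{-3/2}$, $\sum_{i>k}f_i\le(k+1)^{-1/2}$. If $x>0$ and $\phi(x/2)<\infty$, then $\|\alpha_k\|_x\le f_k\,\phi(x/2)^{2k}$ for $k\ge1$.
\end{lemma}

\begin{proof}
The first identity follows from $U_k=FU_{k-1}+\alpha_k$. For the second, let $\mu$ be the step distribution of $W_k=(S_k,S_k',V_k)$. Consider the formal power series $\mathbf U=\sum_ks^k\P(\tau>k,W_k\in\cdot\,)$ and $\mathbf A=\sum_ks^k\P(\tau=k,W_k\in\cdot\,)$. The same recursion gives $(1-s\mu)\mathbf U=1-\mathbf A$, so
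\[
\log(1-\mathbf A)-\log\mathbf U=-\sum_{k\ge1}s^k\mu^k/k.
\]
The sets $\{Z<0\}$ and $\{Z\ge0\}$ are closed under addition. Hence the coefficients of $\log(1-\mathbf A)$ are carried by the first and those of $\log\mathbf U$ by the second. Restricting to the first set and projecting on the first coordinate, we get
\[
\log\sum_{k\ge0}\alpha_ks^k=-\sum_{k\ge1}\frac{s^k}k\P(Z_k<0,\,S_k\in\cdot\,)=-\sum_{k\ge1}\frac{L_ks^k}{2k}.
\]
The last step uses $\P(Z_k=0)=0$ and the symmetry $(S,S',V)\mapsto(S',S,-V)$. This proves \eqref{fact}.

Taking total masses gives $1-\sum_k f_ks^k=(1-s)^{1/2}$. Thus $\P(\tau>k)=\binom{2k}k4^{-k}\le(k+1)^{-1/2}$ and $f_k=\P(\tau>k)/(2k-1)$. Finally, $S_k\le S_k'$ on $\{\tau=k\}$, so
\[
\|\alpha_k\|_x\le\E\big[e^{x(S_k+S_k')/2};\tau=k\big]=\phi(x/2)^{2k}f_k,
\]
because $f_k$ is also the probability of $\{\tau=k\}$ when $F$ is replaced by $F_{x/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

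Let $Q_k=\P(T_1<b,\dots,T_k<b)$, with $Q_k=1$ for $k\le0$, and let $\pi_k=Q_{k-1}-Q_k$.

(a) Put $m=N-1\le t$, and identify $X_j'$ with $X_{t+j}$ for $j\le m$. Then
\begin{equation}\label{Tk}
T_{k+1}=S_k'+(S_t-S_k),\qquad0\le k\le m.
\end{equation}
The maximum is therefore attained at the almost surely unique index that minimizes $Z_0,\dots,Z_m$. This index equals $k$ on the intersection of the events $\{Z_j>Z_k,\ k<j\le m\}$ and $\{Z_j>Z_k,\ 0\le j<k\}$, which depend on disjoint sets of steps. On the first event, $S_m-S_k$ has the defective law $U_{m-k}$. On the second, $S_k'$ has the defective law $U_k$, as one sees by reversing the first $k$ steps and applying the symmetry used above. The remaining summand $S_t-S_m$ is independent of both. By \eqref{fact}, the law of $M_{n;t}$ is
\begin{equation}\label{law}
F^{t-m}\sum_{k=0}^mU_kU_{m-k}=\sum_{k=1}^N\Pi_k,\qquad\text{where}\quad\Pi_k=\sum_{i+j<k}F^{t-i-j}\alpha_i\alpha_j=\sum_{j<k}F^{t-j}h_j.
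\end{equation}
This proves (a). It also shows that
\begin{equation}\label{lstar}
\pi_k=\Pi_k[b,\infty)\quad(k\le t),\qquad p=1-Q_t,\qquad\lambda^*=\sum_{k=1}^N\pi_{k\wedge t}.
\end{equation}

(b) If $p=1$, then either $\lambda^*=\P(M_{n;t}\ge b)$ or this probability is $1$, and \eqref{univ} is clear. So let $p<1$. We use Harris's inequality, which says that decreasing events in independent variables are positively correlated. For $k>t$,
\[
\pi_tQ_{k-t}\le\pi_k\le\pi_tQ_{k-2t+1},\qquad Q_k\ge Q_{k-2t+1}Q_t^2.
\]
For the first inequality, condition on $X_k,\dots,X_{k+t-1}$ and apply Harris's inequality to $\{T_1,\dots,T_{k-t}<b\}$ and $\{T_{k-t+1},\dots,T_{k-1}<b\}$. The second holds because $T_1,\dots,T_{k-2t+1}$ are independent of $T_{k-t+1},\dots,T_k$. The third is Harris's inequality again. It follows that
\begin{equation}\label{haz}
\pi_t\le\pi_t\frac{Q_{k-t}}{Q_{k-1}}\le\frac{\pi_k}{Q_{k-1}}\le\log\frac{Q_{k-1}}{Q_k}\le\frac{\pi_k}{Q_k}\le\frac{\pi_t}{(1-p)^2}.
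\end{equation}
Also $1-Q_j\le-\log Q_j\le(1-Q_j)/(1-p)$ for $j\le t$. Summing, we obtain
\begin{equation}\label{sand}
\lambda^*\le-\log Q_N\le\lambda^*/(1-p)^2.
\end{equation}
By concavity of $x\mapsto1-e^{-x}$, this gives $(1-p)^2(1-Q_N)\le1-e^{-\lambda^*}\le1-Q_N$, and hence \eqref{univ}. \qed

\subsection{Proofs of Theorems \ref{t1} and \ref{t2}}

From now on $b=at$. The positive constants $c$ and $C$ depend only on $F$ and $\bar a$ (and on $k$ in Theorem \ref{t2}) and may vary from line to line. The symbols $O$ and $\asymp$ are used in the same uniform sense. We write $z=x+\ii y$. We first fix notation, then prove the theorems, and finally supply the four lemmas that their proofs use.

Fix $\bar\theta\in\Theta$ with $\bar\theta>\theta_{\bar a}$. Choose $y_0\in(0,\pi)$ so that $\Psi$ is analytic, with $\Re\Psi''\asymp1$, near the rectangle $0\le x\le\bar\theta$, $|y|\le y_0$. Then $\delta\asymp\theta$ and $I\asymp\theta^2$, and for $0\le x\le\bar\theta$ and $0\le y'\le y\le y_0$,
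\begin{equation}\label{curv}
\Psi(x)-2\Psi(x/2)\asymp x^2,\qquad\log\frac{|\phi(x+\ii y')|}{|\phi(x+\ii y)|}\asymp y^2-y'^2.
\end{equation}
Moreover, for each $v>0$,
\begin{equation}\label{cram}
\sup\big\{|\phi(x+\ii y)|/\phi(x):\ 0\le x\le\bar\theta,\ |y|\ge v\big\}<1,
\end{equation}
where in Case 2 we also require $|y|\le\pi$. Indeed, $\E[1-\cos y(X_1-X_1')]$ is bounded below for these $y$. It stays so when restricted to a large enough square, and on that square the density of $F_x\times F_x$ with respect to $F\times F$ is bounded below. Let $e^{-2c_0}$ bound the supremum in \eqref{cram} for $v=y_0$, with $c_0>0$. Define
\[
g(z)=\frac{\phi(x/2)^2}{|\phi(z)|},\qquad\Omega=\{z:\ 0<x\le\bar\theta,\ |y|\le x\wedge y_0,\ g(z)\le1\}.
\]
By \eqref{curv}, $g$ is strictly increasing in $|y|\le y_0$. Fix $\epsilon\le1/4$ so small that, with $y_*=\epsilon\bar\theta\le y_0$, the following hold for all $a$:
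\begin{itemize}
\item the disc $\Delta=\{|z-\theta|\le2\epsilon\theta\}$ lies in $\Omega$, and $g\le e^{-c\theta^2}$ on $\Delta$;
\item $\phi(x)\le e^{c_0}|\phi(x+\ii y_*)|$ for $0\le x\le\bar\theta$;
\item $\psi$ is analytic with $|\psi(w)|\le\sigma_a^2/4$ for $|w|\le2y_*$.
\end{itemize}
Call $z_1=x+\ii y_1\in\Omega$ \emph{admissible} if $\epsilon x\le y_1\le y_*$. For such a point put
\[
\gamma=|\phi(z_1)|,\qquad\cE=e^{-xat}\gamma^t,\qquad\cI[G]=\frac1{2\pi}\int_{-y_1}^{y_1}e^{t(\Psi(z)-az)}G(z)\,dy.
\]

Lemma \ref{l2} extends $H$ continuously to $\Omega$, analytically where $g<1$, and shows that
\begin{equation}\label{Hest}
H(z)=\sigma_0^2z^2+O(|z|^3)\ \text{ on }\Omega,\qquad H(\theta)\asymp\theta^2,
\end{equation}
\begin{equation}\label{Kest}
|K_N-NH|\le C\ \text{ on }\Delta,\qquad K_N(\theta)\asymp1+N\theta^2.
\end{equation}
Since $B(\theta)\asymp1/\theta$, it follows that
\begin{equation}\label{orders}
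\frac{t\lambda}N\asymp(t\theta^2)^{1/2}e^{-tI},\qquad\tilde\lambda\asymp\frac{(1+N\theta^2)e^{-tI}}{(t\theta^2)^{1/2}},\qquad|\tilde\lambda-\lambda|\le\frac{C\lambda}{N\theta^2}.
\end{equation}
Lemma \ref{l4} shows that, for admissible $z_1$ with $tx^2$ larger than a constant,
\begin{equation}\label{contour}
|\lambda^*-\cI[K_NB]|\le C(1+Nx^2)\cE,\qquad|\pi_t-\cI[HB]|\le Cxt^{-1/2}\cE.
\end{equation}
Lemma \ref{l5} shows that, if $0<\varrho\le y_*$ and $G$ is analytic with $|G|\le\|G\|$ on $|z-\theta|\le2\varrho$, then $|\Gamma_jG|\le C\|G\|\varrho^{-2j}$ for $j<k$, and
\begin{equation}\label{lap}
\cJ_\varrho[G]:=\frac1{2\pi\ii}\int_{\theta-\ii\varrho}^{\theta+\ii\varrho}e^{t(\Psi(z)-az)}G(z)\,dz=\ell\Big\{\sum_{j<k}t^{-j}\Gamma_jG+O\Big(\frac{\|G\|}{(t\varrho^2)^k}\Big)\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}]
By \eqref{Hest} and \eqref{Kest}, $\ell|K_NB|\le C\tilde\lambda$ on $\Delta$. Suppose first that $t\theta^2\ge C_0$, a large constant. The point $z_1=\theta+\ii\epsilon\theta$ is admissible, and for it $\cE\le e^{-tI-ct\theta^2}$ and $\cI=\cJ_{\epsilon\theta}$. So \eqref{orders}, \eqref{contour} and \eqref{lap} give \eqref{expan} with $\lambda^*$ in place of $\Lambda$. Taking $N=t$ and $k=1$, and noting that $\lambda/N$ does not depend on $N$, we get
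\begin{equation}\label{pest}
p=\frac{t\lambda}N\Big\{1+O\Big(\frac1{t\theta^2}\Big)\Big\}.
\end{equation}
Thus $p\le Ce^{-ct\theta^2}\le1/2$. By \eqref{sand}, $\Lambda=\lambda^*(1+O(p))$, and \eqref{expan} follows.

If $c\le t\theta^2\le C_0$, it suffices to show that $\Lambda\le C\tilde\lambda$, where now $\tilde\lambda\asymp1+N/t$. Harris's inequality gives $\Lambda\le\lceil N/t\rceil\log(1/Q_t)$. Also $Q_t\ge\P(M_{2t-1;t}\le\mu_0t)\ge c$, because the last probability is positive for each $t$ and has a positive lower limit by Donsker's theorem.

It remains to deduce \eqref{alln}. For any $\nu>0$,
\begin{equation}\label{elem}
|\Lambda-\nu|\le\varepsilon\nu\quad\text{implies}\quad|e^{-\Lambda}-e^{-\nu}|\le2\varepsilon(\nu\wedge1).
\end{equation}
Indeed, the difference is at most $\varepsilon\nu e^{-\nu/2}$ if $\varepsilon\le1/2$, and at most $1\wedge\varepsilon\nu$ in any case.
\end{proof}

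\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{elem} we need only prove \eqref{main1}. Theorem \ref{t2} with $k=1$ and \eqref{orders} give
\begin{equation}\label{crude}
|\Lambda/\lambda-1|\le C\{(t\theta^2)^{-1}+(N\theta^2)^{-1}\}.
\end{equation}
This is enough if $N\le t$, or if $\theta$ is bounded below. It is also enough if $t\theta^2$ is bounded above, since then $t\lambda/N\ge c$. So assume that $N>t$, $\theta\le\theta_*$ and $t\theta^2\ge C_0$, with $\theta_*$ small and $C_0$ large. We claim that
\begin{equation}\label{pit}
\pi_t=\frac\lambda N\Big\{1+O\Big(\frac1{t\theta}+e^{-tI}\Big)\Big\}.
\end{equation}
Since $\lambda^*=p+(N-t)\pi_t$, \eqref{pest} and \eqref{pit} imply
\begin{equation}\label{lstarest}
\lambda^*=\lambda\Big\{1+O\Big(\frac1{t\theta}+\frac1{N\theta^2}+e^{-tI}\Big)\Big\}.
\end{equation}
Then \eqref{main1} follows, because $\Lambda=\lambda^*(1+O(p))$ and both $p$ and $e^{-tI}$ are $O(t\lambda/N)$.

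To prove \eqref{pit} we integrate along $x=2\theta$ instead of $x=\theta$. For $|y|\le2\theta$,
\[
\log g(2\theta+\ii y)=\sigma_0^2(y^2/2-\theta^2)+O(\theta^3).
\]
Hence there is $y_1=\sqrt2\,\theta+O(\theta^2)$ with $g(2\theta+\ii y_1)=1$. The point $z_1=2\theta+\ii y_1$ is admissible, with $\gamma=\phi(\theta)^2$ and $\cE=e^{-2tI}$. By \eqref{contour},
\begin{equation}\label{pit2}
\pi_t=\cI[HB]+O(\theta t^{-1/2}e^{-2tI}).
\end{equation}
Write $H(z)B(z)=\sigma_0^2z+G(z)$. By \eqref{Hest}, $G=O(\theta^2)$ on $\Omega\cap\{|z|\le3\theta\}$. We treat the two summands separately.

For the summand $z$, replace the segment from $\bar z_1$ to $z_1$ by the polygon with successive vertices $\bar z_1$, $2\theta-\ii y_*$, $\theta-\ii y_*$, $\theta+\ii y_*$, $2\theta+\ii y_*$, $z_1$. By \eqref{curv}, the two sides on $x=2\theta$ contribute at most
\[
Ce^{-2tI}\int_{y_1}^{y_*}ye^{-ct(y^2-y_1^2)}\,dy\le Ce^{-2tI}/t.
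\]
On the horizontal sides $\Re(\Psi(z)-az)+I\le C\theta^2-cy_*^2\le-c$, so they contribute $O(\ell/t)$. Applying \eqref{lap} with $\varrho=y_*$ and $k=1$ to the remaining side, we obtain
\begin{equation}\label{lin}
\cI[z]=\ell\{\theta+O(1/t)\}+O(e^{-2tI}/t).
\end{equation}

For $G$, use the polygon $\bar z_1$, $\theta-\ii\epsilon\theta$, $\theta+\ii\epsilon\theta$, $z_1$. Parametrize its last side affinely by $s\in[0,1]$. Along this side,
\[
\frac{d^2}{ds^2}\log g=\sigma_0^2\theta^2\big\{(\sqrt2-\epsilon)^2-\tfrac12\big\}+O(\theta^3)>0,
\]
and $\log g$ is negative at $s=0$ and zero at $s=1$. So $g<1$ on this side except at $z_1$. Since $g$ increases with $|y|$, the trapezoid with these four vertices lies in $\Omega$, with $g<1$ inside, and the deformation is justified. On the same side, $y\ge\epsilon\theta$ and $y\ge1.4(x-\theta)\ge0$. Therefore
\[
\Re(\Psi(z)-az)+I=\tfrac12\sigma_a^2\{(x-\theta)^2-y^2\}+O(\theta^3)\le-c\theta^2.
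\]
The first side is the complex conjugate of the last. With \eqref{lap} for $\varrho=\epsilon\theta$ and $k=1$, this gives
\begin{equation}\label{rest}
\cI[G]=\cJ_{\epsilon\theta}[G]+O(\theta^3e^{-tI-ct\theta^2})=\ell\{G(\theta)+O(1/t)\}.
\end{equation}
As $\lambda/N=\ell H(\theta)B(\theta)\asymp\ell\theta\asymp\theta t^{-1/2}e^{-tI}$, the estimates \eqref{pit2}--\eqref{rest} prove \eqref{pit}.
\end{proof}

We now prove the lemmas. For $z\in\Omega$ put
\[
q_i=\frac{\hat\alpha_i(z)}{\phi(z)^i},\qquad u_k=\sum_{i\le k}q_i=\frac{\hat U_k(z)}{\phi(z)^k},\qquad u=\sum_{i\ge0}q_i,\qquad H_k=\sum_{i+j<k}q_iq_j.
\]
By Lemma \ref{l1} and \eqref{KN},
\begin{equation}\label{qest}
|q_i|\le f_ig^i\quad(i\ge1),\qquad|u_k-u|\le g^{k+1}(k+1)^{-1/2},\qquad K_N=\sum_{i+j=N-1}u_iu_j=\sum_{k=1}^NH_k.
\end{equation}

\begin{lemma}\label{l2}
The function $u^2$ is continuous on $\Omega$. Where $g<1$, it is analytic and equals $H$. Setting $H=u^2$ on all of $\Omega$, we have \eqref{Hest} and \eqref{Kest}. Moreover, on $\Omega$,
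\begin{equation}\label{Hk}
|u_k|\le C\{x+(k+1)^{-1/2}\},\qquad|H_k-H|\le Cg^k(xk^{-1/2}+k^{-1})\quad(k\ge1).
\end{equation}
\end{lemma}

\begin{proof}
The series for $u$ converges uniformly on $\Omega$, and $|u|\le2$. Since $|\rho_k|\le g^k$, \eqref{hk} and \eqref{fact} give $u^2=H$ where $g<1$. In particular, $H$ is positive and continuous on $(0,\bar\theta]$. It therefore suffices to prove the expansion in \eqref{Hest} for small $z$. By continuity we may assume $g(z)<1$.

We use a Fourier representation of the Spitzer series, in the spirit of \citet{Wo} and \citet[Chapter X]{Si}. Insert the identity
\[
e^{z\min(s,s')}=\frac{e^{z(s+s')/2}}{2\pi}\int_{-\infty}^\infty\frac{z\,e^{\ii v(s-s')}}{z^2/4+v^2}\,dv
\]
in the definition of $\rho_k$ and sum over $k$. This gives
\begin{equation}\label{four}
\log H(z)=\frac1{2\pi}\int_{-\infty}^\infty\frac{z\log(1-\kappa)}{z^2/4+v^2}\,dv,\qquad\kappa=\frac{\phi(z/2+\ii v)\phi(z/2-\ii v)}{\phi(z)},
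\end{equation}
where $|\kappa|\le g(z)<1$. Since $|y|\le x$, we have $\Re(z^2/4+v^2)\ge0$ and $|z^2/4+v^2|\ge\max(|z|^2/4,v^2)$. For real $z>0$, and hence by analytic continuation for the present $z$,
\begin{equation}\label{cauchy}
\frac1{2\pi}\int_{-\infty}^\infty\frac{z\log\{\sigma_0^2(z^2/4+v^2)\}}{z^2/4+v^2}\,dv=\log\sigma_0^2+2\log z.
\end{equation}
Near the origin, with $w_\pm=z/2\pm\ii v$,
\[
\log\kappa=-w_+w_-\int_0^1\!\!\int_0^1\Psi''(sw_++s'w_-)\,ds\,ds'.
\]
So $(1-\kappa)/(z^2/4+v^2)$ is analytic in $(z,v)$, even in $v$, and equal to $\sigma_0^2$ at the origin. Thus, for a small constant $v_0$ and $|z|,|v|\le v_0$, the logarithms in \eqref{four} and \eqref{cauchy} differ by $O(|z|+v^2)$. (Both are principal logarithms of numbers in the closed right half-plane, so no multiple of $2\pi\ii$ appears.) This range of $v$ contributes $O(|z|)$ to the difference of the two integrals.

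For $|v|>v_0$, use $|\kappa|\le|\phi(w_+)|/\phi(x/2)$. In Case 1, $\log(1-\kappa)$ is bounded, by \eqref{cram}. In Case 2, \eqref{curv} and \eqref{cram} give $|\kappa|\le e^{-cd^2}$, where $d$ is the distance from $v+y/2$ to $2\pi\mathbb Z$, so $|\log(1-\kappa)|\le C(1+|\log d|)$. In both cases this range contributes $O(|z|)$ to each integral. Hence $H(z)=\sigma_0^2z^2e^{O(|z|)}$, which proves \eqref{Hest}.

Now $|u|\le Cx$ on $\Omega$, and the first bound in \eqref{Hk} follows from \eqref{qest}. For the second, write
\[
H-H_k=(u+u_{k-1})\sum_{i\ge k}q_i+\sum_{i,j<k,\ i+j\ge k}q_iq_j.
\]
The first term is $O(g^k(x+k^{-1/2})k^{-1/2})$. The modulus of the second is at most $2g^k\sum_{k/2\le i<k}f_i(k-i)^{-1/2}\le Cg^k/k$.

On $\Delta$, put $e_i=u_i-u$, so that $|e_i|\le e^{-ci\theta^2}(i+1)^{-1/2}$. Then
\[
K_N-NH=2u\sum_{i<N}e_i+\sum_{i+j=N-1}e_ie_j=O(1).
\]
Since $u_i(\theta)\ge u(\theta)\ge0$, we have $K_N(\theta)\ge NH(\theta)$. Finally, apply \eqref{law} and \eqref{Tk} with any window length $t\ge N$. They give
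\[
K_N(\theta)=\phi(\theta)^{-t}\E e^{\theta M_{n;t}}=\E\max_{0\le k<N}e^{-\theta D_k}\ge1.
\]
This proves \eqref{Kest}.
\end{proof}

For an admissible $z_1=x+\ii y_1$ and a finite signed measure $\eta$ with $\|\eta\|_x<\infty$ (carried by $\mathbb Z$ in Case 2), define the inversion error
\[
\cR(\eta)=\eta[at,\infty)-\frac1{2\pi}\int_{-y_1}^{y_1}e^{-zat}B(z)\hat\eta(z)\,dy.
\]

\begin{lemma}\label{l3}
For every such measure $\zeta$ and every integer $l\ge0$,
\[
|\cR(F^l\zeta)|\le Ce^{-xat}\gamma^l\|\zeta\|_x/(1+lx^2).
\]
\end{lemma}

\begin{proof}
By Fubini's theorem we may take $\zeta$ to be the unit mass at a point $s$. Let $\eta=F^l\zeta$. We have $|B(z)|\le C/|z|$, with $|y|\le\pi$ in Case 2. If $lx^2\le1$, both terms of $\cR(\eta)$ are $O(e^{x(s-at)}\phi(x)^l)$, and $\phi(x)^l\le C\gamma^l$ by \eqref{curv}.

Let $lx^2>1$. By \eqref{curv},
\begin{equation}\label{mid}
\int_{y_1}^{y_0}|\phi(z)|^l\frac{dy}y\le\gamma^l\int_{y_1}^{y_0}e^{-cl(y^2-y_1^2)}\frac{dy}y\le\frac{C\gamma^l}{lx^2}.
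\end{equation}
In the range of \eqref{cram} with $v=y_0$, we have $|\phi(z)|\le e^{-2c_0}\phi(x)\le e^{-c_0}\gamma$. In Case 2, the integral defining $\cR$, extended to $[-\pi,\pi]$, equals $\eta[at,\infty)$ exactly. These two bounds then finish the proof.

In Case 1 we need a smoothing inequality. If $P$ is a probability measure with characteristic function $f$, and $R>0$, then
\begin{equation}\label{smooth}
\Big|\int_{[0,\infty)}e^{-xv}P(dv)-\frac1{2\pi}\int_{-R}^R\frac{f(y)}{x+\ii y}\,dy\Big|\le\frac CR\int_{-R}^R|f(y)|\,dy.
\end{equation}
To see this, let $\chi(v)=e^{-xv}1\{v\ge0\}$, a function of total variation $2$. Esseen's concentration inequality \citep[Section 1.5]{Pe} bounds the $P$-mass of any interval of length $1/R$ by $CR^{-1}\int_{-R}^R|f|$. Hence
\[
\int|\chi(v+w)-\chi(v)|P(dv)\le2\sup_vP[v,v+|w|]\le\frac{C(1+R|w|)}R\int_{-R}^R|f|.
\]
Take $w=Y/R$, where $Y$ has density proportional to $(\sin(v/4)/v)^4$. Then $\E|Y|<\infty$, and the characteristic function $f_Y$ vanishes outside $[-1,1]$. By Parseval's identity,
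\[
\E\int\chi(v+Y/R)P(dv)=\frac1{2\pi}\int_{-R}^R\frac{f(y)f_Y(y/R)}{x+\ii y}\,dy.
\]
Since $|1-f_Y(y/R)|\le C|y|/R$, \eqref{smooth} follows.

Apply \eqref{smooth} to the law of $S_l+s-at$ under $F_x$, with $R=y_0e^{2c_0l}$. We get
\[
e^{x(at-s)}|\cR(\eta)|\le C\int_{y_1}^R|\phi(z)|^l\frac{dy}y+\frac CR\int_0^R|\phi(z)|^ldy\le C\gamma^l\Big(\frac1{lx^2}+le^{-c_0l}\Big),
\]
using \eqref{mid}. As $x\le\bar\theta$, this is the required bound.
\end{proof}

\begin{lemma}\label{l4}
Let $z_1=x+\ii y_1$ be admissible, and let $r=\lceil x^{-2}\rceil$. If $t\ge8r$, then \eqref{contour} holds.
\end{lemma}

\begin{proof}
We have $r\asymp x^{-2}$, $\phi(x/2)^2\le\gamma$ and $\phi(x)^{2r}\le C\gamma^{2r}$. So Lemma \ref{l1} and \eqref{Hk} give
\begin{equation}\label{norms}
\|\alpha_i\|_x\le f_i\gamma^i\quad(i\ge1),\qquad\|U_d\|_x\le C\gamma^d(d+1)^{-1/2}\quad(0\le d\le2r).
\end{equation}
We split our measures into terms $F^l\zeta$, and call $\gamma^{l-t}\|\zeta\|_x$ the \emph{weight} of such a term. By Lemma \ref{l3}, a term contributes to $\cR$ at most $C\cE/(1+lx^2)$ times its weight.

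For $m=N\wedge2r$, \eqref{law} gives $\sum_{k\le m}\Pi_k=F^{t-m+1}\sum_{i+j=m-1}U_iU_j$. By \eqref{norms} the total weight is $O(1)$.

For $2r<k\le t$, put $d_i=r\wedge(k-1-i)$. In the definition of $\Pi_k$, sum first over the indices that are at most $r$, using \eqref{fact}. This gives
\[
\Pi_k=F^{t-2r}U_r^2+2\sum_{r<i<k}F^{t-i-d_i}\alpha_iU_{d_i}+\sum_{i,j>r,\ i+j<k}F^{t-i-j}\alpha_i\alpha_j.
\]
The first and third parts have weight $O(1/r)$. So has the second, because for any integer $m'\ge r$,
\begin{equation}\label{wt}
\sum_{m'<i<k}f_i(d_i+1)^{-1/2}\le r^{-1/2}\sum_{i>m'}f_i+m'^{-3/2}\sum_{d<r}(d+1)^{-1/2}\le C(rm')^{-1/2}.
\end{equation}
Thus $|\cR(\Pi_k)|\le Cx^2\cE$.

When $k=t$ we can do better. The terms with $l\ge t/4$ gain a factor $C/(tx^2)$, and so contribute $O(\cE/t)$. Each of the other terms contains a factor $\alpha_i$ with $i>t/4$. By \eqref{wt} and Lemma \ref{l1}, their total weight is $O((rt)^{-1/2})$. Hence $|\cR(\Pi_t)|\le Cxt^{-1/2}\cE$. For $\eta=\sum_{k\le N}\Pi_{k\wedge t}$, the preceding bounds give $|\cR(\eta)|\le C(1+Nx^2)\cE$.

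By \eqref{lstar}, $\pi_t=\Pi_t[at,\infty)$ and $\lambda^*=\eta[at,\infty)$. The transforms are $\hat\Pi_t=\phi^tH_t$ and $\hat\eta=\phi^t\sum_{k\le N}H_{k\wedge t}$. On the segment of integration, which lies in $\Omega$, \eqref{Hk} shows that for $k\ge t$,
\[
|\phi(z)|^t|H_k-H|\le Cxt^{-1/2}\phi(x/2)^{2t}\le Cxt^{-1/2}\gamma^t.
\]
Also $\int_{-y_1}^{y_1}|B|\,dy\le C$. So replacing $H_t$ by $H$ in the integral costs $O(xt^{-1/2}\cE)$. Replacing $\sum_{k\le N}H_{k\wedge t}$ by $K_N=\sum_{k\le N}H_k$ costs $O(Nxt^{-1/2}\cE)$, which is $O(Nx^2\cE)$.
\end{proof}

\begin{lemma}\label{l5}
Let $0<\varrho\le y_*$, and let $G$ be analytic with $|G|\le\|G\|$ on $|z-\theta|\le2\varrho$. Then $|\Gamma_jG|\le C\|G\|\varrho^{-2j}$ for $j<k$, and \eqref{lap} holds.
\end{lemma}

\begin{proof}
Let $A_s(\eta)=G(\theta+\ii\eta s)\exp\{-s^2\psi(\ii\eta s)\}$. The substitution $z=\theta+\ii st^{-1/2}$ gives
\[
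\cJ_\varrho[G]=\ell\,\E\big[A_\xi(t^{-1/2});\ |\xi|\le\varrho t^{1/2}\big],\qquad\xi\sim N(0,\sigma_a^{-2}).
\]
The function $A_s$ is analytic and bounded by $\|G\|e^{\sigma_a^2s^2/4}$ on $|\eta|\le2\varrho/|s|$. Its $j$th Taylor coefficient is a polynomial in $s$ with the parity of $j$. By Cauchy's inequality, this coefficient is at most $\|G\|e^{\sigma_a^2s^2/4}(|s|/2\varrho)^j$ in modulus, which gives the bound on $\Gamma_jG$.

Take $\eta=t^{-1/2}$ and expand $A_s$ to degree $2k-1$. For $|s|\le\varrho t^{1/2}$, the remainder is at most $C\|G\|e^{\sigma_a^2s^2/4}(s^2/t\varrho^2)^k$. For $|s|>\varrho t^{1/2}$, the Taylor polynomial itself obeys the same bound. Taking expectations, the odd terms vanish and \eqref{lap} follows.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}

(i) The series $\omega(s)=\exp\{-\sum_k\rho_k(\theta)s^k/k\}$ has radius of convergence greater than $1$. By \eqref{KN},
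\[
K_N(\theta)=N\omega(1)-\omega'(1)+o(1)=H(\theta)(N+\beta_2)+o(1).
\]
For fixed $a$, \eqref{Kest} shows that $\Gamma_1(K_NB)-N\Gamma_1(HB)$ is bounded. The expansion now follows from Theorem \ref{t2} with $k=2$. By Jensen's inequality, $\rho_k(\theta)\ge\exp(-\theta\E D_k^+)\ge\exp\{-C\theta(k\theta+k^{1/2})\}$. Summing over $k\le\lceil\theta^{-2}\rceil$ gives $\beta_2\ge c\delta^{-2}$.

For $F=N(0,1)$ we have $\theta=a$, $\Gamma_1G=-G''(a)/2$ and $\kappa=e^{-(z^2/4+v^2)}$. By \eqref{four} and \eqref{cauchy}, $H(z)B(z)=ze^{-zm(z)}$, where
\[
m(z)=-\frac1{2\pi}\int_{-\infty}^\infty\frac1{z^2/4+v^2}\log\frac{1-e^{-(z^2/4+v^2)}}{z^2/4+v^2}\,dv.
\]
The function $m$ is analytic near $0$, and $m(0)>0$. Hence $a\beta_1\to m(0)$ as $a\downarrow0$.

(ii) If $\theta\ge\theta_*$, then $t\lambda/N\le C/t$ and the claim follows from \eqref{crude}. Let $\theta<\theta_*$, so that $t\ge2$. For $k>2t$, \eqref{haz} gives $Q_{k-t}/Q_{k-1}\ge e^{(t-1)\pi_t}$. Using this in \eqref{haz} again, we get $\log(Q_{k-1}/Q_k)\ge\pi_t+(t-1)\pi_t^2$. Since $N\ge4t$, it follows that
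\[
\Lambda\ge\lambda^*+Nt\pi_t^2/4.
\]
By \eqref{pit}, the last term is at least $c\lambda\cdot t\lambda/N$. Now apply \eqref{lstarest}. Its error term $e^{-tI}\asymp(t\theta^2)^{-1/2}t\lambda/N$ is absorbed when $t\theta^2$ is large. \qed

\section{Discussion}

The relative error in Theorem \ref{t1} tends to zero when $t\delta^2\to\infty$ and $N\delta^2\to\infty$. When $t\delta^2$ stays bounded, exceedances are no longer rare. The rescaled moving sums then converge to the Slepian process, whose maximum is described by the formula of \citet{Sh} rather than by a Poisson law. A rigorous error bound for the corrected diffusion approximations of \citet{NZ} would complement our results in that range.

The constants in Theorems \ref{t1} and \ref{t2} are not explicit, and we do not control them as $\bar a$ approaches the upper end of $\Psi'(\Theta)$. Theorem \ref{t3} is free of both defects and also covers the distributions of Remark \ref{r3}, at the price of a less explicit parameter.

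We have not considered the scan statistic with varying window size, which is the subject of Theorem 2.2 of \citet{FS}. Our exact formula depends on the representation \eqref{Tk}, which uses the fact that all windows have the same length.

\end{document}
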